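\documentclass[11pt,twoside]{amsart}
\usepackage{amsfonts,amssymb}

\title[Reynolds ideals and stable equivalences]{Generalised Reynolds ideals\\ under arbitrary stable equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Claim}[Lemma]{Claim}
\newtheorem{Cor}[Lemma]{Corollary}
\newtheorem{Rem1}{Remark}[section]
\newenvironment{Rem}{\begin{Rem1}\rm}{\end{Rem1}}

\newcommand{\lra}{\longrightarrow}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\stmod}{\operatorname{\underline{mod}}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\dickebox}{{\vrule height5pt width5pt depth0pt}}
\newcommand{\pf}{\noindent{\bf Proof:} }
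\newcommand{\done}{\hfill\dickebox\medskip}

\begin{document}

\begin{abstract}
K\"ulshammer's ideals $T_nA^\perp$ of a symmetric algebra are known to be invariant under derived equivalences, and in a suitable sense under stable equivalences of Morita type. We treat arbitrary stable equivalences. Modulo the Reynolds ideal they preserve the chain $T_nA^\perp$ up to a shift of $n$ by one, and they preserve exactly a related chain of ideals, defined in every characteristic. As a consequence, stably equivalent blocks have defect groups of the same exponent. The shift is unavoidable: for all $p$ and $n$ we construct local symmetric algebras with triangle equivalent stable categories whose $n$-th K\"ulshammer ideals have different dimensions.
\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be a perfect field and let $A$ be a finite dimensional $k$-algebra with centre $ZA$, radical $JA$ and commutator subspace $KA$. In characteristic $p>0$ put $T_nA:=\{a\in A\mid a^{p^n}\in KA\}$. If $A$ is symmetric, the orthogonal spaces with respect to a symmetrising form are K\"ulshammer's generalised Reynolds ideals \cite{Kuel}
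$$ZA\supseteq T_1A^\perp\supseteq T_2A^\perp\supseteq\dots\supseteq RA:=(JA+KA)^\perp .$$

H\'ethelyi, Horv\'ath, K\"ulshammer and Murray \cite{HHKM} proved that these ideals are Morita invariant, and Zimmermann \cite{Zim} that they are derived invariant. Bessenrodt, Holm and Zimmermann \cite{BHZ} extended this to non symmetric algebras, and Volkov and Zvonareva \cite{VZ} gave a version for graded categories. According to \cite{survey}, the question of invariance under stable equivalences was raised in 2007. Liu, Zhou and Zimmermann \cite{LZZ} and K\"onig, Liu and Zhou \cite{KLZ} answered it for stable equivalences of Morita type: these preserve the ideals $T_nA^\perp$ modulo the projective centre. Such results, like the recent ones of Pan \cite{Pan}, rely on the bimodules which define the equivalence. The purpose of this paper is to answer the question when nothing is given but a $k$-linear equivalence of the stable categories.

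For $n\geq2$ let $N_nA$ be the space of those elements of $A$ which are congruent modulo $KA$ to the trace of a matrix $f$ over $A$ with $f^n=0$. For symmetric $A$ it turns out that $N_2A^\perp$ is the annihilator in $ZA$ of the stable category, and it contains $T_1A^\perp$. We show that every stable equivalence between symmetric algebras $A$ and $B$ gives a linear isomorphism $\psi:N_2A^\perp/RA\lra N_2B^\perp/RB$ with
$$\psi(N_nA^\perp/RA)=N_nB^\perp/RB\quad\mbox{and}\quad \psi(T_{n+1}A^\perp/RA)\subseteq T_nB^\perp/RB .$$
The first equation holds in any characteristic. Both follow from Theorem~\ref{main}, in which the algebras need not even be self-injective. One application is that the exponent of the defect group of a block is invariant under every stable equivalence.

One would like to replace $T_{n+1}$ by $T_n$ here. We show that this is false, even for triangle equivalences over an algebraically closed field. By Theorem~\ref{exotic}, certain Hochschild extension algebras have the same triangulated stable category as the corresponding trivial extension. This yields stable equivalences between local symmetric algebras which change $\dim T_nA^\perp$, or the dimension of the stable centre. It also yields, over any field, a non symmetric self-injective algebra which is stably equivalent to a symmetric one. We know of no earlier examples of these kinds over an algebraically closed field.

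We prove nothing about the dimension of $RA$ itself. Over a splitting field this is the number of simple modules, so that it is the subject of the Auslander--Reiten conjecture on stable equivalences.

Section~\ref{sec0} collects the background, and Section~\ref{sec1} interprets $N_2A^\perp$. Theorem~\ref{main} is proved in Section~\ref{sec2}. There, in the absence of bimodules, we glue the two module categories along the equivalence and compare traces in the glued category. Section~\ref{sec3} contains Theorem~\ref{exotic} and the examples.

\section{Background on traces and stable categories}\label{sec0}

The letters $A$ and $B$ denote finite dimensional algebras over a field $k$. We write $\md A$ for the category of finitely generated right $A$-modules and $\stmod A$ for its quotient by the maps which factor through a projective module. A \emph{stable equivalence} is any $k$-linear equivalence $\stmod A\lra\stmod B$. The dual $A^*=\Hom_k(A,k)$ is a bimodule by $(afb)(e)=f(bea)$.

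For an essentially small additive $k$-category $\mathcal C$, let $\Tr\mathcal C$ be the quotient of $\bigoplus_X\End(X)$ by the span of all $fg-gf$ with $f:X\to Y$ and $g:Y\to X$. The class of $f\in\End(X)$ is zero if and only if $f\oplus 0\in K\End(X\oplus Y)$ for some $Y$. For the category of finitely generated projective $A$-modules, the Hattori--Stallings trace $\tr$ identifies this space with $A/KA$. For $n\geq 2$ define $N_nA\supseteq KA$ by
$$N_nA/KA:=\{\tr f\mid f\in\End_A(P),\ P\in\md A\mbox{ projective},\ f^n=0\}.$$
Taking direct sums and multiples of endomorphisms shows that $N_nA$ is a $ZA$-submodule of $A$.

In characteristic $p$, Brauer's lemma says that for any algebra $E$ the $p$-th power induces an additive map on $E/KE$. Applied to matrix algebras it gives $\tr(f^p)=(\tr f)^p$. Hence
$$N_{p^n}A\subseteq T_nA\quad\mbox{and}\quad N_2A\subseteq T_1A .$$
The first inclusion is an equality if $A$ is commutative. If $k$ is perfect, then $T_nA\subseteq JA+KA$ (cf.\ \cite{Kuel}).

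The argument for the next lemma goes back to Lenzing \cite{Lenzing}.

\begin{Lemma}\label{nil}
Nilpotent endomorphisms have class zero in $\Tr(\md A)$. Moreover $\bigcup_nN_nA=JA+KA$.
\end{Lemma}

\pf Factoring an endomorphism through its image shows that it has the same class as its restriction to the image. The first statement follows by induction on the length. Applied to $A/JA$, all of whose modules are projective, it gives $N_nA\subseteq JA+KA$. Conversely, the elements of $JA$ are nilpotent.\done

We use two published results. By Iyama \cite[Theorem 1.1]{Iyama}, every $M\in\md B$ is a direct summand of a module in $\md B$ whose endomorphism algebra is quasi-hereditary, and hence of finite global dimension. By Keller \cite[2.5]{Keller} (cf.\ also \cite{Han}), a finite dimensional algebra of finite global dimension over an algebraically closed field has no Hochschild homology in positive degrees. By extension of scalars this also holds over a perfect field.

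\begin{Lemma}\label{hopf}
Let $k$ be perfect and $M\in\md B$. There is $M_1\in\md B$ such that $I\cap KE=[E,I]$ for every surjection of $k$-algebras $E\lra\End_B(M\oplus M_1)$ with kernel $I$.
\end{Lemma}

\pf By the two results above we can choose $M_1$ with $HH_1(\End_B(M\oplus M_1))=0$. If $\sum[a_i,b_i]\in I$, then $\sum a_i\otimes b_i$ is a Hochschild cycle modulo $I$, and therefore a boundary modulo $I$. So it is the sum of a boundary over $E$ and an element of $I\otimes E+E\otimes I$. Now apply $a\otimes b\mapsto[a,b]$.\done

Finally let $A$ be self-injective. Then $X\mapsto\overline X:=X_0/dX_1$ is a triangle equivalence from the homotopy category of acyclic complexes of finitely generated projective modules to $\stmod A$ (cf.\ \cite{Buchweitz}). If $X$ and $Y$ are such complexes, any map $f:X_0\to Y_0$ with $dfd=0$ induces a morphism $[f]:\overline X\to\overline Y$ in $\stmod A$, and
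\begin{equation}\label{zero}
[f]=0\quad\mbox{if }df=0\mbox{ or }fd=0 .
\end{equation}
Indeed, the induced map of modules is zero in the first case, and it factors through $Y_0$ in the second.

\section{Interpreting $N_2A^\perp$}\label{sec1}

Let $f\in\End_A(M)$ factor as $f=\pi i$, with $i:M\to P$, $\pi:P\to M$ and $P$ projective. Put
$$\tau(f):=\tr(i\pi)\in A/N_2A .$$

\begin{Lemma}\label{tau}
The map $\tau$ is well defined and linear on the ideal of $\End_A(M)$ formed by the maps which factor through a projective. For $f$ in this ideal and $g\in\End_A(M)$ one has $\tau(fg)=\tau(gf)$.
\end{Lemma}

\pf If $\pi i=\pi'i'$, then the endomorphism $\binom{i}{i'}(\pi,-\pi')$ of $P\oplus P'$ has square zero and trace $\tr(i\pi)-\tr(i'\pi')$. Linearity is seen by taking direct sums. Both $\tau(fg)$ and $\tau(gf)$ are equal to $\tr(ig\pi)$.\done

\begin{Prop}\label{ann}
If $A$ is symmetric, then $N_2A^\perp$ consists of those $z\in ZA$ which act as zero on every object of $\stmod A$. In particular, in positive characteristic $T_1A^\perp$ annihilates $\stmod A$.
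\end{Prop}

\pf Let $\lambda:A/KA\to k$ be the linear form defining the symmetric structure, and fix $M$. The elements of $W:=M\otimes_A\Hom_A(M,A)$ are represented by pairs $(\pi,i)$ as above. The image of $\theta:W\to\End_A(M)$, $(\pi,i)\mapsto\pi i$, is the ideal of maps factoring through a projective. Since $A\simeq A^*$, adjunction shows that $\langle(\pi,i),f\rangle:=\lambda\tr(if\pi)$ is a perfect pairing of $W$ with $\End_A(M)$. It satisfies $\langle w,\theta w'\rangle=\langle w',\theta w\rangle$, so $\im\theta=(\ker\theta)^\perp$.

Hence $z$ acts as zero on $M$ in $\stmod A$ if and only if $\lambda(z\tr(i\pi))=0$ whenever $\pi i=0$. As $M$ varies, these maps $i\pi$ run through all square zero endomorphisms of projective modules.\done

\section{Behaviour under stable equivalences}\label{sec2}

Put $QA:=(JA+KA)/N_2A$. In characteristic $p$ the $p$-th power is well defined on $QA$, because $N_2A\subseteq T_1A$.

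\begin{Theorem}\label{main}
Let $A$ and $B$ be finite dimensional algebras over a perfect field $k$, and let $F:\stmod A\lra\stmod B$ be a stable equivalence. Then there is a linear isomorphism $\varphi:QA\lra QB$ with the following properties.
\begin{enumerate}
\item $\varphi(N_nA/N_2A)=N_nB/N_2B$ for all $n\geq2$.
\item If $F$ carries the action of $z\in ZA$ on $\stmod A$ to the action of $z'\in ZB$, then $\varphi(za)=z'\varphi(a)$.
\item In characteristic $p>0$ one has $\varphi(a^p)=\varphi(a)^p$, and for all $n\geq1$
$$\varphi(T_nA/N_2A)\subseteq T_{n+1}B/N_2B,\qquad \varphi^{-1}(T_nB/N_2B)\subseteq T_{n+1}A/N_2A .$$
\item If, in characteristic $p>0$, both $F$ and a quasi-inverse are induced by $k$-linear functors between $\md A$ and $\md B$, then $\varphi(T_nA/N_2A)=T_nB/N_2B$ for all $n\geq1$.
\end{enumerate}
\end{Theorem}

\begin{Rem}
Part (4) covers stable equivalences of Morita type, and hence derived equivalences between self-injective algebras \cite{Rickard}. In these cases the invariance of the spaces $T_n$ is due to \cite{Zim,LZZ,KLZ}.
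\end{Rem}

\pf Let $\E$ be the following additive category. Its objects are the triples $(M,M',\theta)$ with $M\in\md A$, $M'\in\md B$ and $\theta:FM\to M'$ an isomorphism in $\stmod B$. A morphism is a pair $(f,f')$ of module homomorphisms such that $F(f)$ corresponds to the stable class of $f'$ under the given isomorphisms. We omit $\theta$ from the notation.

The projections from $\E$ to $\md A$ and to $\md B$ are full and surjective on objects. A pair $(f,0)$ is a morphism if and only if $f$ factors through a projective, and likewise for $(0,f')$. The functors $P\mapsto(P,0)$ and $P'\mapsto(0,P')$ on projective modules induce linear maps
$$u:A/KA\lra\Tr\E\quad\mbox{and}\quad u':B/KB\lra\Tr\E .$$
Up to equivalence the construction is symmetric in $A$ and $B$.

\begin{Claim}\label{kernel}
$\ker u=N_2A/KA$ and $\ker u'=N_2B/KB$.
\end{Claim}

\pf Let $f\in\End_A(P)$ with $P$ projective and $f^2=0$. Write $f=i\pi$ with $\pi:P\to M=\im f$ and $i$ the inclusion, so that $\pi i=0$. Choose an object $(M,M')$ of $\E$. Then $(\pi,0)$ and $(i,0)$ are morphisms between $(P,0)$ and $(M,M')$. Hence $u(\tr f)$ is the class of $(\pi i,0)=0$.

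Conversely suppose $u(a)=0$. There is an object $X=(M,M')$ having $(A,0)$ as a direct summand such that $(a\oplus0,0)\in KE$, where $E=\End_\E(X)$. After adding a further summand to $X$, we may apply Lemma~\ref{hopf} to the surjection $E\to\End_B(M')$. Its kernel $I$ consists of the pairs $(f,0)$ with $f$ factoring through a projective. Thus $(a\oplus0,0)\in I\cap KE=[E,I]$. Lemma~\ref{tau} gives $\tau(a\oplus 0)=0$, that is $a\in N_2A$.\done

\begin{Claim}\label{chain}
Let $P$ be projective and let $f\in\End_A(P)$ satisfy $f^n=0$. Then there is an endomorphism $f'$ of a projective $B$-module with $f'^n=0$ and $u(\tr f)+u'(\tr f')=0$.
\end{Claim}

\pf Put $M_j=\im f^j$, so that $M_0=P$ and $M_n=0$. Let $\pi_j:M_{j-1}\to M_j$ be induced by $f$ and let $i_j:M_j\to M_{j-1}$ be the inclusion. Then $f=i_1\pi_1$ and
\begin{equation}\label{pre}
\pi_ji_j=i_{j+1}\pi_{j+1}\qquad(1\leq j\leq n-1).
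\end{equation}
We lift these objects and maps to $\E$, preserving (\ref{pre}), by descending induction. Start with $M_n'=0$, any object $(M_{n-1},M_{n-1}')$, and $\pi_n'=0$, $i_n'=0$.

Suppose that $M_j'$, $\pi_{j+1}'$ and $i_{j+1}'$ have been chosen, where $j\geq1$. Choose an object $(M_{j-1},M'')$, with $M''=0$ if $j=1$, and morphisms $(\pi_j,\pi'')$ and $(i_j,i'')$ between it and $(M_j,M_j')$. By (\ref{pre}) the map $i_{j+1}'\pi_{j+1}'-\pi''i''$ is stably zero. So it equals $\beta\alpha$ with $\alpha:M_j'\to P'$, $\beta:P'\to M_j'$ and $P'$ projective. Put
$$M_{j-1}'=M''\oplus P',\qquad \pi_j'=(\pi'',\beta),\qquad i_j'=\binom{i''}{\alpha}.$$
Then $\pi_j'i_j'=i_{j+1}'\pi_{j+1}'$, which completes the induction.

The module $M_0'$ is projective, and $f':=i_1'\pi_1'$ satisfies $f'^n=i_1'\cdots i_n'\pi_n'\cdots\pi_1'=0$. In $\Tr\E$ the class of $(i_j\pi_j,i_j'\pi_j')$ equals that of $(\pi_ji_j,\pi_j'i_j')$, so it is independent of $j$. It is zero for $j=n$, and it is $u(\tr f)+u'(\tr f')$ for $j=1$.\done

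We can now complete the proof of the theorem. By Claim~\ref{chain} and symmetry, $u(N_nA/KA)=u'(N_nB/KB)$ for all $n$. By Lemma~\ref{nil} and Claim~\ref{kernel}, the equation
$$u(a)+u'(\varphi(a))=0$$
therefore defines an isomorphism $\varphi:QA\to QB$, and (1) holds. In the situation of (2), the pair $(z,z')$ is an endomorphism of the identity functor of $\E$. It acts on $\Tr\E$, and (2) follows.

If $u(a)+u'(b)=0$, then $(a,b)\oplus0\in K\End_\E((A,B)\oplus Y)$ for some $Y$. By Brauer's lemma the same holds for $(a^p,b^p)\oplus0$. Hence $\varphi$ commutes with $p$-th powers. If $a\in T_nA$ and $b$ represents $\varphi(a)$, we get $b^{p^n}\in N_2B\subseteq T_1B$, so $b\in T_{n+1}B$. Together with symmetry this proves (3).

For (4), let $\tilde F:\md A\to\md B$ induce $F$. It preserves projectives, and $M\mapsto(M,\tilde FM)$ is a functor $\md A\to\E$. An element $a\in JA$ has class zero in $\Tr(\md A)$ by Lemma~\ref{nil}, so $u(a)+u'(\tr\tilde Fa)=0$. Thus $\varphi$ is induced by the map $A/KA\to B/KB$, $a\mapsto\tr\tilde Fa$, which commutes with $p$-th powers. This gives one inclusion, and the quasi-inverse gives the other.\done

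\begin{Cor}\label{sym}
Let $A$ and $B$ be stably equivalent symmetric algebras over a perfect field. There is a linear isomorphism $\psi:N_2A^\perp/RA\lra N_2B^\perp/RB$ mapping $N_nA^\perp/RA$ onto $N_nB^\perp/RB$ for all $n\geq2$. In positive characteristic, for all $n\geq 1$,
$$\psi(T_{n+1}A^\perp/RA)\subseteq T_nB^\perp/RB\quad\mbox{and}\quad T_{n+1}B^\perp/RB\subseteq\psi(T_nA^\perp/RA).$$
If $A$ and $B$ are commutative, then $\psi(T_nA^\perp/RA)=T_nB^\perp/RB$.
\end{Cor}

\pf The space $N_2A^\perp/RA$ is dual to $QA$. Take for $\psi$ the transpose of $\varphi^{-1}$. For commutative algebras use $T_n=N_{p^n}$.\done

\begin{Cor}\label{blocks}
Over an algebraically closed field of characteristic $p>0$, stably equivalent blocks of finite group algebras have defect groups of the same exponent.
\end{Cor}

\pf By a theorem of K\"ulshammer \cite{Kuel}, the exponent of a defect group $D$ of a block $B=kGe$ is the least power $p^n$ with $T_nB=JB+KB$. Also $D=1$ if and only if $\stmod B=0$. So let $q=\exp D>1$. We show that $N_qB=JB+KB$.

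Modulo $KB$, the space $JB+KB$ is spanned by the elements $e(g-s)$, where $g\in G$ and $s$ is the $p'$-part of $g$. If the $p$-part of $g$ is conjugate into $D$, then $(g-s)^q=0$, so $e(g-s)\in N_qB$. Otherwise $eg\in ZB^\perp=KB$, because elements of $ZB$ are supported on conjugacy classes whose defect groups are conjugate into $D$. In that case $es\in JB+KB$. As $(es)^{p^j}=es$ for arbitrarily large $j$, also $es\in KB$. This proves the assertion.

If a block $B'$ with defect group $D'$ is stably equivalent to $B$, Theorem~\ref{main}(1) gives $N_qB'=JB'+KB'$. Writing $q=p^n$ we get $T_nB'=JB'+KB'$, so $\exp D'\leq q$. We conclude by symmetry.\done

\begin{Rem}
For derived equivalent symmetric algebras there is no need to factor out $RA$. Take a bounded two-sided tilting complex $X$ with terms projective on either side. The induced isomorphism $A/KA\to B/KB$ sends $\tr f$ to $\sum(-1)^j\tr(f\otimes_AX_j)$, so it preserves each $N_n$, and so does its inverse. It is compatible with the induced isomorphism of centres, and $N_nA^\perp=\{z\in ZA\mid zN_nA\subseteq KA\}$. Hence the theorem of \cite{Zim} holds for the ideals $N_nA^\perp$ as well, in every characteristic.
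\end{Rem}

\section{Stable equivalences which change the ideals}\label{sec3}

Let $k$ be any field and let $\Gamma=\bigoplus_{i\geq0}\Gamma_i$ be a graded $k$-algebra with $\Gamma_0=k$ and all $\Gamma_i$ finite dimensional. Let $\chi:\Gamma\times\Gamma\to\Gamma^*$ be a normalised Hochschild $2$-cocycle of \emph{weight} $w$. By this we mean that $\chi(a,b)(e)=0$ for homogeneous $a,b,e$ unless their degrees add up to $w$. For $r>w$ put $\Lambda=\Gamma/\Gamma_{\geq r}$, and let $A_\chi=\Lambda\oplus\Lambda^*$ with the product
$$(a,f)(b,f')=(ab,\;af'+fb+\chi(a,b)).$$
For $\chi=0$ this is the trivial extension $A_0$ of $\Lambda$. The linear form $(a,f)\mapsto f(1)$ gives the non degenerate bilinear form $f'(a)+f(b)+\chi(a,b)(1)$. Hence $A_\chi$ is a local self-injective algebra, and it is symmetric if $\chi(a,b)(1)=\chi(b,a)(1)$ for all $a,b$.

\begin{Theorem}\label{exotic}
Suppose that $\Gamma$ is a subalgebra of a division $k$-algebra $L$ such that $HH_2(\Gamma)\to HH_2(L)$ is injective. If $r\geq6(w+1)$, then $\stmod A_0$ and $\stmod A_\chi$ are equivalent as $k$-linear triangulated categories.
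\end{Theorem}

\begin{Rem}
The model for this theorem is the equivalence between the stable categories of ${\mathbb Z}/p^2$ and ${\mathbb F}_p[t]/(t^2)$, see Schlichting \cite{Schlichting}. Related stable equivalences, for extensions of hereditary algebras, are due to Yamagata \cite{Yamagata}. Here a similar phenomenon over $L[t]$ is pulled back to $\Lambda$. Claim~\ref{inverse} below was suggested by the fact that the conductor of a Gorenstein curve singularity annihilates its stable category (cf.\ \cite{Esentepe}).
\end{Rem}

\pf Write $A_1:=A_\chi$ and $m:=w+1$. We shall construct a ring which maps onto both $A_0$ and $A_1$, and lift complexes to it.

The cocycle $\chi$ is a linear form $e\otimes a\otimes b\mapsto\chi(a,b)(e)$ on the normalised Hochschild $2$-chains of $\Gamma$ which vanishes on boundaries. By hypothesis, a chain of $\Gamma$ which is a boundary over $L$ is a boundary over $\Gamma$. So there is a normalised cocycle $c:L\times L\to L^*$ with $c(a,b)(e)=\chi(a,b)(e)$ for all $a,b,e\in\Gamma$.

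Let $t$ be a central variable and put
$$U=L[t]/(t^{3m}),\qquad V=L^*[t]/t^{3m}L^*[t],\qquad g=t^{2m}.$$
Extend $c$ bilinearly over $k[t]$, and let $\tilde U=U\oplus V$ be the square zero extension which it defines. Denote the homogeneous components of $a$ by $a_i$. Since $r\geq 6m$, the map $a\mapsto\sum a_it^i$ is a homomorphism $\Lambda\to L[t]/(t^{6m})$. Let $\rho:\Lambda\to U$ be its reduction, and define
$$\iota:V\lra\Lambda^*,\qquad \iota(ft^i)(e)=f(e_{3m-1-i})\quad(f\in L^*,\ 0\leq i<3m).$$
Evaluating on homogeneous elements shows that $\iota$ is a map of $\Lambda$-bimodules, with $\Lambda$ acting on $V$ through $\rho$, and that $\iota(g\,c(\rho a,\rho b))=\chi(a,b)$.

Let $\hat A=\Lambda\oplus\Lambda^*\oplus V$ be the fibre product of $A_0$ and $\tilde U$ over $U$. We have ring homomorphisms $\alpha_i:\hat A\to A_i$ and $\beta:\hat A\to\tilde U$, given by
$$\alpha_0(a,f,v)=(a,f),\qquad\alpha_1(a,f,v)=(a,f+\iota(gv)),\qquad\beta(a,f,v)=(\rho a,v).$$
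For both $i=0$ and $i=1$, the pair $(\alpha_i,\beta)$ identifies $\hat A$ with $A_i\times_U\tilde U$. An element of $\ker\alpha_i$ is determined by its image $v\in V$ under $\beta$, and $\alpha_{1-i}$ sends it to $\pm\iota(gv)$.

From now on all complexes consist of free modules of finite rank, and maps are matrices. In a product with a matrix over $V$ or over $\Lambda^*$, a matrix over $\hat A$ acts through its image over $\Lambda$. Call a complex $X$ over $\hat A$ \emph{good} if, in suitable bases, the differentials of $\beta X$ have entries in $k[t]/(t^{3m})$.

\begin{Claim}\label{lift}
Every complex over $A_i$ is equal to $\alpha_iX$ for a good complex $X$. If $X$ and $Y$ are good, then every chain map $\alpha_iX\to\alpha_iY$ lifts to a chain map $X\to Y$.
\end{Claim}

\pf Put $\ell=3m$. A complex over $A_i$ gives a complex $W$ over $L[t]/(t^{2\ell})$. We look for bases in which its differential has entries in $k[t]$ modulo $t^\ell$.

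Bring each $d:W_n\to W_{n-1}$ into Smith normal form. This gives a basis $(x_j)$ of $W_n$ and a basis $(y_j)$ of $W_{n-1}$ such that each $dx_j$ is $y_jt^{\nu_j}$ or zero. Call $x_j$ and $y_j$ \emph{short} if $dx_j=y_jt^{\nu_j}$ with $\nu_j<\ell$.

Let $y\in W_n$ be one of the short target vectors for $d:W_{n+1}\to W_n$. From $d^2=0$ we get $dy\in W_{n-1}t^{\ell+1}$. Hence, when $y$ is written in the basis $(x_j)$, the coefficients of the short $x_j$ are divisible by $t$. By Nakayama's lemma, $W_n$ therefore has a basis consisting of the short $x_j$, the short target vectors $y$, and some of the remaining $x_j$. Modulo $t^\ell$, the differential sends each short $x_j$ to $y_jt^{\nu_j}$ and kills the other basis vectors. So these bases are as required.

Lifting the base change matrices from $U$ to $\tilde U$, we obtain a complex over $\tilde U$ which lifts $W/Wt^\ell$. Since $\hat A=A_i\times_U\tilde U$, this defines the good lift.

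The section $U\to\tilde U$ is $k[t]$-linear. Applied to all entries, it therefore lifts chain maps between complexes whose differentials have entries in $k[t]/(t^\ell)$. This proves the second statement.\done

\begin{Claim}\label{acyclic}
If $X$ is good, then $\alpha_0X$ is acyclic if and only if $\alpha_1X$ is acyclic.
\end{Claim}

\pf The two complexes have the same subcomplex of columns over $\Lambda^*$, and the same quotient complex over $\Lambda$. It suffices to show that the connecting homomorphisms agree. Let $x$ be a cycle of the quotient. As in the previous proof, $\rho x$ lifts to a cycle of $\beta X$. So $x$ lifts to a column $\hat x$ over $\hat A$ with $d\hat x=(0,f,0)$ for some $f$. Both connecting homomorphisms send $x$ to the class of $f$.\done

\begin{Claim}\label{inverse}
Let $d:W\to W'\oplus W''$ be a map of free $U$-modules. There is a map $h:W'\oplus W''\to W$ with $dhd=gd$ and $dh(W')\subseteq W'$.
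\end{Claim}

\pf Lift $d$ to $L[[t]]$, and let $s$ be multiplication by $t^m$ on $W'$ and the identity on $W''$. In the Smith normal form of $sd$, replace the diagonal entries $t^\nu$ with $\nu<2m$ by $t^{2m-\nu}$, replace the others by zero, and transpose. This defines a map $h_1$ such that $sdh_1$ is divisible by $g$ and $sdh_1sd\equiv gsd$ modulo $t^{4m}$.

Put $h=h_1s$. Then $dhd\equiv gd$ modulo $t^{3m}$. The component $W'\to W''$ of $dh=s^{-1}(sdh_1)s$ is divisible by $gt^m=t^{3m}$.\done

Let $\mathcal K$ be the category of good complexes with acyclic images, and let $\mathcal T_i\simeq\stmod A_i$ be the homotopy category of acyclic complexes over $A_i$. By Claims~\ref{lift} and~\ref{acyclic}, the functors $\alpha_i:\mathcal K\to\mathcal T_i$ are full and surjective on objects. They commute with the shift.

\begin{Claim}\label{same}
The functors $\alpha_0$ and $\alpha_1$ annihilate the same morphisms of $\mathcal K$.
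\end{Claim}

\pf Let $f:X\to Y$ be a morphism with $\alpha_if$ null-homotopic. Lift a homotopy to $\hat A$ and subtract its boundary from $f$. We may then assume that $f$ has entries in $\ker\alpha_i$. So $\alpha_{1-i}f=\pm\iota(gv)$, where $v=\beta f$ has entries in $V$ and $dv=vd$.

Choose $h$ with $dhd=gd$ for the image over $U$ of $d:Y_0\to Y_{-1}$. Then
$$gv_0=(g-hd)v_0+hv_{-1}d .$$
The first term is killed by $d$ on the left and the second by $d$ on the right. Since $\iota$ is a bimodule map, (\ref{zero}) gives $[\iota(gv_0)]=0$. So $\alpha_{1-i}f$ is zero in $\mathcal T_{1-i}$.\done

Thus $\mathcal T_0$ and $\mathcal T_1$ are both equivalent to the same quotient of $\mathcal K$. We obtain a $k$-linear equivalence $\Phi:\mathcal T_0\to\mathcal T_1$ with $\Phi\alpha_0\simeq\alpha_1$, compatible with the shift.

\begin{Claim}
$\Phi$ preserves distinguished triangles.
\end{Claim}

\pf Let $f:X\to Y$ be a morphism of $\mathcal K$. Let $C$ be its cone over $\hat A$, with the canonical maps $j:Y\to C$ and $q:C\to X[1]$. Both $\alpha_iC$ are acyclic, but $C$ need not be good. By Claim~\ref{lift} choose a good lift $C^\circ$ of $\alpha_0C$, and lifts $j^\circ:Y\to C^\circ$ and $q^\circ:C^\circ\to X[1]$ of $\alpha_0j$ and $\alpha_0q$. Every distinguished triangle of $\mathcal T_0$ is isomorphic to one of the form $\alpha_0(f,j^\circ,q^\circ)$. So it suffices to show that $\alpha_1(f,j^\circ,q^\circ)$ is isomorphic to the distinguished triangle $\alpha_1(f,j,q)$.

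The differential of $C^\circ$ is $d+\kappa$, and $j^\circ=j+u$, $q^\circ=q+v$, where $\kappa$, $u$ and $v$ have entries in $\ker\alpha_0=V$. The equations for complexes and chain maps give
\begin{equation}\label{eqs}
\kappa_0d=-d\kappa_1,\qquad \kappa_0j=u_{-1}d-du_0,\qquad q\kappa_0=dv_0-v_{-1}d .
\end{equation}
Apply Claim~\ref{inverse} to the image over $U$ of $d:C_0\to C_{-1}$, taking for $W'$ the summand $Y_{-1}$. With the resulting $h$, define the invertible matrix
$$\phi:=1-\iota(h\kappa_0)$$
over $A_1$. Let $d'$ and $d^\circ=d'+\iota(g\kappa)$ be the differentials of $\alpha_1C$ and $\alpha_1C^\circ$. By (\ref{eqs}),
$$d^\circ\phi\,d'=-\iota((g-dh)d\kappa_1)=0,\qquad d'\phi^{-1}d^\circ=\iota((g-dh)d\kappa_1)=0 .$$
Hence $[\phi]$ is an isomorphism $\overline{\alpha_1C}\to\overline{\alpha_1C^\circ}$. Next, in degree zero,
$$\phi\,\alpha_1j-\alpha_1j^\circ=-\iota(h\kappa_0j+gu_0)=-\iota\big(hu_{-1}d+(g-hd)u_0\big),$$
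and this is stably zero by (\ref{zero}).

It remains to treat $\alpha_1q^\circ\,\phi-\alpha_1q=\iota(gv_0-qh\kappa_0)$. Let $\sigma:X[1]\to C$ be the degreewise section of $q$, and put $\bar h=qh\sigma$. Since $dh$ preserves $Y_{-1}=\ker q$, we have $qdh(1-\sigma q)=0$. The differential of $X[1]$ equals $qd\sigma$, so on $X[1]$ we get
$$d\bar hd=qdh\,\sigma q\,d\sigma=q\,dhd\,\sigma=gd .$$
Using the last equation of (\ref{eqs}) we obtain
$$gv_0-qh\kappa_0=(g-\bar hd)v_0-qh(1-\sigma q)\kappa_0+\bar hv_{-1}d .$$
The first two terms are killed by $d$ on the left, and the third by $d$ on the right. By (\ref{zero}) the image under $\iota$ is stably zero. Hence $(1,1,[\phi])$ is an isomorphism of triangles.\done

This completes the proof of Theorem~\ref{exotic}.\done

In the examples we take $r=6(w+1)$, and $\varepsilon\in\Gamma^*$ denotes the projection onto $\Gamma_0=k$.

\begin{Cor}\label{sharp}
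Let $k$ be a field of characteristic $p>0$ and let $n\geq1$. There are local symmetric $k$-algebras $A$ and $B$ with triangle equivalent stable categories such that $\dim RA=\dim RB=1$ and
$$\dim T_nB^\perp=\dim T_nA^\perp+1 .$$
In particular, $T_{n+1}$ cannot be replaced by $T_n$ in Theorem~\ref{main}(3) or in Corollary~\ref{sym}.
\end{Cor}

\pf Put $q=p^n$ and
$$\Gamma=k\langle x,y\rangle/(yx-xy-x^q),\qquad\deg x=1,\quad\deg y=q-1 .$$
This is an Ore extension of $k[x]$, so it is a noetherian domain of global dimension at most $2$. Being connected graded, it has projective dimension at most $2$ as a bimodule. Let $L$ be its division ring of fractions. Since $L$ is flat on both sides and $L\otimes_\Gamma L=L$, we have $HH_2(L)=H_2(\Gamma,L)$. As $H_3(\Gamma,L/\Gamma)=0$, the map $HH_2(\Gamma)\to HH_2(L)$ is injective.

In degrees $i<q$ the algebra $\Gamma$ agrees with the free algebra. For $a\in\Gamma_i$ with $0<i<q$, let $\mu(a)$ be the coefficient of $x^i$ in $a$. For homogeneous $a$ and $b$, put $\chi(a,b)=\mu(a)\mu(b)\varepsilon$ if their degrees are positive with sum $q$, and $\chi(a,b)=0$ otherwise. Since $\mu$ is multiplicative in degrees below $q$, this is a normalised cocycle of weight $q$. It is symmetric in $a$ and $b$. So $A=A_0$ and $B=A_\chi$ are local symmetric algebras with residue field $k$, and Theorem~\ref{exotic} applies.

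By the symmetry of $\chi$, both $KA$ and $KB$ equal $K\Lambda\oplus[\Lambda,\Lambda^*]$. If $a$ is homogeneous, then in $B$ the power $(a,0)^q$ is $(a^q,\mu(a)^q\varepsilon)$ when $\deg a=1$, and $(a^q,0)$ otherwise. By Brauer's lemma, for arbitrary $(a,f)$ and modulo commutators,
$$(a,f)^q\equiv(a^q,0)\mbox{ in }A,\qquad (a,f)^q\equiv(a^q,\mu(a_1)^q\varepsilon)\mbox{ in }B .$$
Now $\varepsilon\notin[\Lambda,\Lambda^*]$, because $\varepsilon(1)=1$. Therefore
$$T_nA=T_n\Lambda\oplus\Lambda^*,\qquad T_nB=\{a\in T_n\Lambda\mid\mu(a_1)=0\}\oplus\Lambda^* .$$
Since $x^q=[y,x]$, we have $x\in T_n\Lambda$. So $T_nB$ has codimension one in $T_nA$.\done

For $p=2$ and $n=1$ these algebras have dimension $342$. The last corollary shows that the isomorphism of centres in \cite{Zim}, and that of stable centres in \cite{KLZ}, have no counterpart for general stable equivalences.

\begin{Cor}
Let $k$ be any field.
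\begin{enumerate}
\item There are local symmetric $k$-algebras of the same dimension with triangle equivalent stable categories, one commutative and the other not. Their stable centres have different dimensions, and they are not stably equivalent of Morita type.
\item There is a local self-injective $k$-algebra which is not symmetric, but whose stable category is triangle equivalent to that of a symmetric algebra.
\end{enumerate}
\end{Cor}

\pf If $\Gamma$ is a polynomial ring with field of fractions $L$, then $HH_2(\Gamma)=\Omega^2_\Gamma$ embeds in $HH_2(L)=\Omega^2_L$. So Theorem~\ref{exotic} applies. Below, the variables have degree one and subscripts $x,y,z$ denote partial derivatives.

(1) Take $\Gamma=k[x,y,z]$ and
$$\chi(a,b)(e)=\big((ea_xb_y)_z+(ea_yb_z)_x+(ea_zb_x)_y\big)(0).$$
Each summand is a cup product of two derivations, followed by a bimodule map $\Gamma\to\Gamma^*$. So $\chi$ is a normalised cocycle of weight $3$. The difference $\chi(a,b)(1)-\chi(b,a)(1)$ is the value at $0$ of the divergence of $\nabla a\times\nabla b$, which vanishes. Hence $A_\chi$ is symmetric.

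It is not commutative, since $\chi(x,y)(z)=1$ and $\chi(y,x)(z)=0$, whereas $A_0$ is commutative. For either algebra the projective centre is the socle multiplied by $\dim A_0$ (cf.\ \cite{LZZ}). So the stable centres have different dimensions. By Brou\'e \cite{Broue}, the stable centre is invariant under stable equivalences of Morita type.

(2) Take $\Gamma=k[x,y]$ and $\chi(a,b)=(a_xb_y)(0)\,\varepsilon$, a normalised cocycle of weight $2$. In $A_\chi$ the commutator of $(x,0)$ and $(y,0)$ is $(0,\varepsilon)$, which spans the socle. A linear form vanishing on commutators thus vanishes on a non zero ideal. So $A_\chi$ is not symmetric, whereas $A_0$ is.\done

\end{document}
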